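\documentclass[12pt]{amsart}
\usepackage{amssymb,array,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\md}{/\!\!/}
\newcommand{\odin}{{\mathbf 1}}
\newcommand{\GR}[2]{{\mathbf{#1}}_{#2}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\le}{\leqslant}
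\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}
\vskip1ex

\title[Symmetric invariants and exceptional groups: a short proof]
{Semi-direct products of exceptional type with free algebras of symmetric invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semi-direct product, coadjoint representation, symmetric invariants, Poincar\'e series}
\subjclass[2020]{14L30, 17B08, 17B25}
\begin{abstract}
Panyushev and Yakimova determined the modules $V$ over an exceptional simple Lie algebra $\g$ for which
$\g\ltimes V$ has a free algebra of symmetric invariants. We give a short proof of their theorem. It
needs no prior results on $\mathbb Z_2$-contractions and no information on the singular set of the
coadjoint representation.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. The representations $V$ of a
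simple algebraic group $G$ whose invariants form a polynomial ring were listed by Schwarz~\cite{Sch} and by
Adamovich and Golovina~\cite{AG}. Yakimova~\cite{Y15} studied a non-reductive counterpart of this problem:
when do the symmetric invariants of the semi-direct product $\es=\g\ltimes V$ form a polynomial ring?
For exceptional $G$, the answer is due to Panyushev and Yakimova~\cite[Theorem~3.13]{PY}. Besides the
adjoint modules there are twelve candidates, up to duality, and exactly seven of them have this property.

Their proof is the only one known to us. It rests on the general theory of~\cite{Y17} and on three
separate results. The first is the polynomiality for $\mathfrak{so}_9\ltimes\bbk^{16}$, obtained in
\cite[Theorem~4.7]{P} from explicit basic invariants of the Weyl group of type $\mathsf F_4$. The second is
the non-polynomiality for $\mathfrak f_4\ltimes\bbk^{26}$, obtained in \cite[Section~6.1]{Y17} with the help
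of results of Joseph and Shafrir~\cite{JS}. The third is a computation of the symmetric invariants of an
eight-dimensional subalgebra of $\g_2$ \cite[Lemma~3.9]{PY}. Each of them needs the fact that the
non-regular coadjoint orbits fill no divisor, together with a theorem on the sum of degrees of basic
invariants.

The proof below assumes none of this. It is built on three observations.
\begin{itemize}
\item If the generic isotropy group is $SL_3$, then it is enough to know that the stabilisers have trivial
centre in codimension one. This is a consequence of unique factorisation (Proposition~\ref{prop:A2}).
\item In the sequence
\[
\mathfrak e_7\ltimes\bbk^{56},\quad \mathfrak f_4\ltimes\bbk^{26},
\qquad\text{and in the sequence}\qquad
\mathfrak e_6\ltimes\bbk^{27},\quad \mathfrak{so}_9\ltimes\bbk^{16},\quad \g_2\ltimes\bbk^{7},
\]
one passes from a term to the next by taking the stabiliser of a generic point of the null-cone in $V^*$.
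This bounds the Poincar\'e series of the next term from below (Theorem~\ref{thm:null}).
\item An invariant of degree $d$ in $\g$ vanishes to order at least $d$ along every coadjoint orbit that
meets $V^*$. This bounds from below the degrees of invariants for the last terms of both sequences
(Lemmas~\ref{lm:short} and~\ref{lm:deg}).
\end{itemize}
For $\g_2\ltimes\bbk^7$ the two bounds agree, and the polynomiality propagates up to
$\mathfrak e_6\ltimes\bbk^{27}$. For $\mathfrak f_4\ltimes\bbk^{26}$ they exclude a polynomial ring.

From the literature we take the list of \cite{Sch,AG}, the classical descriptions of orbits in the smallest
modules, and standard theorems of invariant theory. Several auxiliary statements of
Section~\ref{sect:semi} have prototypes in \cite{Y17,PY,PY2}. We indicate these and give complete proofs.

{\sl\underline{Notation}.}
If $G$ acts on a vector space $U$ and $u\in U$, then $G_u$ is the isotropy group of $u$ and $\g_u=\Lie G_u$
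is its stabiliser. A property holds for {\it generic} $u$ if it holds on a dense open subset. An open
subset is {\it big} if its complement has codimension at least two. The symmetric algebra of $U$ is
$\gS(U)=\bigoplus_d\gS^d(U)$. The symbols $\GR{B}{4},\GR{E}{6},\dots$ denote simply connected groups.
As in \cite{PY}, $\varpi_i$ is the $i$-th fundamental module in the numbering of~\cite{OV},
$m\varpi_i$ is a sum of $m$ copies of it, and $\odin$ is the trivial module.

\section{Preliminaries on graded algebras and isotropy groups}
\label{sect:prelim}

\noindent
Suppose that an $\mathbb N^r$-graded algebra, with $\bbk$ in degree zero, is a polynomial ring. Then every
minimal system of homogeneous generators is algebraically independent, because its cardinality is the
dimension of the tangent space at the origin. We call such generators {\it basic}. If their total degrees
are $d_1,\dots,d_l$, then the Poincar\'e series of the algebra is
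\[
P(d_1,\dots,d_l):=\prod_{i=1}^l(1-t^{d_i})^{-1},
\]
and this series determines the $d_i$. Multiplying by $(1-t)^l$ and letting $t\to1^-$, we see that
\begin{equation}\label{eq:prod}
\text{if } P(d_1,\dots,d_l)\ge P(e_1,\dots,e_l) \text{ coefficientwise, then }\ d_1\cdots d_l\le e_1\cdots e_l .
\end{equation}
For a connected semisimple group $H$, the ring $\gS(\h)^H$ is polynomial. Its Poincar\'e series in types
$\mathsf B_3,\mathsf D_4,\mathsf F_4,\mathsf E_6$ are
\[
P(2,4,6),\qquad P(2,4,4,6),\qquad P(2,6,8,12),\qquad P(2,5,6,8,9,12).
\]

Let $U$ be a module over a connected semisimple group $G$. The isotropy groups of generic points of $U$ are
conjugate to one subgroup, the {\it generic isotropy group}. If it is reductive, then generic orbits are
closed \cite[Theorems~7.2 and~7.15]{PV}. For exceptional $G$ it is always reductive~\cite{El}. We need the
following classical instances and branching rules, see \cite{El,H,Ig,Sch}. Here $L$ is the generic isotropy
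group for $(G:U)$.
\begin{equation}\label{eq:list}
\begin{array}{cccc|l}
G & U & \dim U & L & \text{restrictions to } L\\ \hline
\GR{E}{7} & \varpi_1 & 56 & \GR{E}{6} & \varpi_1\mapsto \varpi_1+\varpi_5+2\cdot\odin\\
\GR{E}{6} & \varpi_1 \text{ or }\varpi_5 & 27 & \GR{F}{4} & \varpi_1,\varpi_5\mapsto \varpi_1+\odin\\
\GR{F}{4} & \varpi_1 & 26 & \GR{D}{4} & \varpi_1\mapsto \varpi_1+\varpi_3+\varpi_4+2\cdot\odin\\
\GR{D}{4} & \varpi_1 & 8 & \GR{B}{3} & \varpi_3,\varpi_4\mapsto\varpi_3\\
\GR{B}{3} & \varpi_3 & 8 & \GR{G}{2} & \varpi_3\mapsto\varpi_1+\odin\\
\GR{G}{2} & \varpi_1 & 7 & SL_3 & \varpi_1\mapsto\varpi_1+\varpi_2+\odin\\
\GR{B}{4} & \varpi_4 & 16 & \GR{B}{3} &
\end{array}
\end{equation}
For $\GR{F}{4}$, the ring $\bbk[U]^G$ has basic invariants of degrees $2$ and $3$. In the other rows,
$\bbk[U]^G=\bbk[F]$ with $F$ homogeneous, and $\{F=1\}$ is a single orbit, isomorphic to $G/L$. For
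$\GR{G}{2}$, the form $F$ is quadratic and every nonzero isotropic vector is conjugate to a highest weight
vector.

\section{On the symmetric invariants of semi-direct products}
\label{sect:semi}

\noindent
Let $G$ be connected and semisimple, and let $V$ be a finite-dimensional rational $G$-module. Put
$\es=\g\ltimes V$, with $V$ an Abelian ideal, and $S=G\ltimes V$. We write
\[
\cR=\cR(G,V)=\bbk[\es^*]^S,\qquad \cA=\bbk[V^*]^G,
\]
and $H$ for the generic isotropy group of $(G:V^*)$. The Killing form identifies $\es^*$ with
$\g\times V^*$ and $\bbk[\g]$ with $\gS(\g)$. For $\Phi\in\bbk[\es^*]$ and $\xi\in V^*$, set
$\Phi_\xi=\Phi(\,\cdot\,,\xi)\in\gS(\g)$.

An element $v$ of the subgroup $V\subset S$ acts by $(x,\xi)\mapsto(x+v\ast\xi,\xi)$, where
$v\mapsto v\ast\xi$ is, up to sign, the transpose of the map $\g\to V^*$, $y\mapsto y{\cdot}\xi$. So the
$V$-orbit of $(x,\xi)$ is $(x+\g_\xi^\perp)\times\{\xi\}$, and
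\begin{equation}\label{eq:R}
\cR=\{\Phi\in\bbk[\g\times V^*]^G\mid \Phi_\xi\in\gS(\g_\xi)\ \text{ for all }\xi\in V^*\}.
\end{equation}
Since $V$-invariance is a polynomial identity, it suffices to check this condition for generic $\xi$.
Clearly, $\Phi_\xi\in\gS(\g_\xi)^{G_\xi}$ for $\Phi\in\cR$.

\begin{rmk}\label{rem:basic}
{\sf (i)} By \eqref{eq:R}, the ring $\cR$ is bi-graded by the degrees $(\deg_\g,\deg_V)$ in $x$ and $\xi$.
It is tri-graded if $V=V_1\oplus V_2$. Let $\cR_d$ be the part of $\g$-degree $d$; thus $\cR_0=\cA$. If
$\cR$ is polynomial, then its basic invariants of $\g$-degree zero freely generate $\cA$.

{\sf (ii)} The groups $G$ and $S$ are connected and have no non-trivial characters. Hence all factors of a
nonzero invariant are invariant, and $\bbk(\es^*)^S$, $\bbk(V^*)^G$ are the fraction fields of $\cR$, $\cA$.
Let $\ind\es$ be the minimal codimension of a coadjoint orbit. It equals $\trdeg\bbk(\es^*)^S$ by
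Rosenlicht's theorem \cite[2.3]{PV}, and it equals $\trdeg\bbk(V^*)^G+\ind\h$ by Ra\"is'
formula~\cite{R}. For reductive $H$, this gives
\begin{equation}\label{eq:ind}
\trdeg\cR=\ind\es=\dim V^*\md G+\rk H .
\end{equation}

{\sf (iii)} Adding $\odin$ to $V$ adjoins a variable to $\cR$ and does not affect polynomiality. Also
$\cR(G,V)\simeq\cR(G,V^*)$, since $V^*$ is a twist of $V$ by an automorphism of $G$.
\end{rmk}

The next two lemmas are versions of \cite[Theorem~2.8 and Lemma~3.5]{Y17}.

\begin{lm}\label{lm:onto}
If $H$ is reductive and $\xi$ is generic, then $\Phi\mapsto\Phi_\xi$ maps $\cR$ onto $\gS(\g_\xi)^{G_\xi}$.
\end{lm}
\begin{proof}
For generic $\zeta\in V^*$, the Killing form is non-degenerate on $\g_\zeta$. The orthogonal projection
$\pi_\zeta:\g\to\g_\zeta\subset\g$ depends on $\zeta$ rationally and equivariantly. The least common
denominator $\delta$ of its matrix entries is therefore a semi-invariant, that is, $\delta\in\cA$. Since
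$\xi$ is generic, $G{\cdot}\xi$ is closed and we may normalise $\delta(\xi)=1$. Given
$f\in\gS(\g_\xi)^{G_\xi}$, the function $(gx,g\xi)\mapsto f(x)$ on $\g\times G{\cdot}\xi$ extends to a
$G$-invariant polynomial $\Psi$ on $\g\times V^*$, because $G$ is reductive. Then
$\Phi(x,\zeta)=\Psi(\delta(\zeta)\pi_\zeta(x),\zeta)$ lies in $\cR$, and $\Phi_\xi=f$.
\end{proof}

\begin{lm}\label{lm:free}
Let $\Phi_1,\dots,\Phi_l\in\cR$, $l\ge0$, be bi-homogeneous of positive $\g$-degrees. Suppose that the
$\Phi_{i,\xi}$ generate $\gS(\g_\xi)^{G_\xi}$ for generic $\xi$ and are algebraically independent for all
$\xi$ in a big open subset $\Omega$. Then the $\Phi_i$ freely generate $\cR$ over $\cA$.
\end{lm}
\begin{proof}
Let $\Phi\in\cR_d$, and let $M_1,\dots,M_k$ be the monomials of $\g$-degree $d$ in the $\Phi_i$. The vectors
$M_{j,\xi}$ are linearly independent for $\xi\in\Omega$. Their span contains $\Phi_\xi$ for generic $\xi$,
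hence for all $\xi\in\Omega$. By Cramer's rule, $\Phi=\sum c_jM_j$ with unique
$c_j\in\bbk[\Omega]=\bbk[V^*]$. Uniqueness forces $c_j\in\cA$.
\end{proof}

Consider the following condition on a $G$-module $U$. It is unaffected by trivial summands.
\begin{itemize}
\item[$(\mathsf Z)$] \ The Lie algebra $\g_\xi$ has trivial centre for all $\xi$ in a big open subset of $U$.
\end{itemize}

\begin{prop}\label{prop:A2}
{\sf (i)} If $H\simeq SL_2$, then $\cR$ is freely generated over $\cA$ by a bi-homogeneous
$\Phi_2\in\cR_2$.

{\sf (ii)} If $H\simeq SL_3$ and $V^*$ satisfies $(\mathsf Z)$, then $\cR$ is freely generated over $\cA$ by
bi-homogeneous $\Phi_2\in\cR_2$ and $\Phi_3\in\cR_3$.
\end{prop}
\begin{proof}
Let $d=2$ in {\sf (i)} and $d\in\{2,3\}$ in {\sf (ii)}. By Lemma~\ref{lm:onto}, $\cR_d\ne0$. Choose a nonzero
bi-homogeneous $\Phi_d\in\cR_d$ of least $V$-degree. By Remark~\ref{rem:basic}{\sf (ii)}, it has no
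non-constant factor in $\bbk[V^*]$. Hence $\Phi_{d,\xi}\ne0$ on a big open subset. For generic $\xi$ these
elements generate $\gS(\g_\xi)^{G_\xi}$, since $\dim\gS^d(\h)^H=1$. Now {\sf (i)} follows from
Lemma~\ref{lm:free}.

For {\sf (ii)}, suppose that $p=\Phi_{2,\xi}$ and $q=\Phi_{3,\xi}$ are nonzero and algebraically dependent.
A relation between them may be taken homogeneous with weights $2,3$. It then splits into a monomial and
factors of the form $q^2-cp^3$. Thus $q^2=cp^3$ for some $c\in\bbk^\times$. As $\gS(\g_\xi)$ is factorial,
$q/p$ belongs to it. This is a nonzero $\g_\xi$-invariant of degree one, that is, a central element of
$\g_\xi$. Condition $(\mathsf Z)$ excludes this on a big open subset, and Lemma~\ref{lm:free} applies.
\end{proof}

Part {\sf (i)} is \cite[Example~3.6]{Y17}. A criterion for $SL_3$ that requires knowing the quadratic and
cubic invariants of the special stabilisers is given in \cite[Section~2]{PY2}. To verify $(\mathsf Z)$ we
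project divisors to direct summands, an idea taken from the proof of \cite[Theorem~3.11]{PY}.

\begin{lm}\label{lm:Z}
Let $U=U_1\oplus U_2\oplus U_3$, possibly with $U_3=0$, and let $L_i$ be the generic isotropy group for
$(G:U_i)$. If $(\mathsf Z)$ holds for $(L_1:U_2\oplus U_3)$ and for $(L_2:U_1\oplus U_3)$, then it holds for
$(G:U)$.
\end{lm}
\begin{proof}
The points whose stabiliser has a non-trivial centre form a constructible set. If $(\mathsf Z)$ fails, this
set contains a dense open part $D^\circ$ of an irreducible hypersurface $D$. The equation of $D$ cannot lie
in both $\bbk[U_1]$ and $\bbk[U_2]$, so $D$ projects dominantly to, say, $U_1$. The fibre of $D^\circ$ over a
generic $\xi\in U_1$ has codimension one in $U_2\oplus U_3$. Since $\g_{\xi+\zeta}=(\g_\xi)_\zeta$ for
$\zeta\in U_2\oplus U_3$, this contradicts $(\mathsf Z)$ for $L_1$.
\end{proof}

We turn to modules with a single basic invariant $F$ and compare the fibres $F=1$ and $F=0$. The last
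assertion of the next lemma is a special case of \cite[Proposition~3.5]{PY}. Roots of unity play a similar
role in the ``rank-one argument'' of \cite{PY2}.

\begin{lm}\label{lm:level}
Let $V=V_1\oplus V_2$ and $\bbk[V_1^*]^G=\bbk[F]$ with $F$ homogeneous of degree $m>0$. Suppose that
$X=\{F=1\}\subset V_1^*$ is a single orbit with a connected semisimple isotropy group $L$. Then
\[
\cR(G,V)/(F-1)\simeq\cR(L,V_2),
\]
and this isomorphism preserves the degree in $x$. If $\cR(G,V)$ is polynomial, then so is $\cR(L,V_2)$.
\end{lm}
\begin{proof}
Let $L=G_{\xi_1}$ with $\xi_1\in X$. The hypersurface $Y=\g\times X\times V_2^*$ is $S$-stable, and its ideal
is generated by $F-1$. Restriction to $\g\times\{\xi_1\}\times V_2^*$ identifies $\bbk[Y]^G$ with
$\bbk[\g\times V_2^*]^L$. Since $\g_{\xi_1+\zeta}=\mathfrak l_\zeta$ for $\zeta\in V_2^*$, it identifies
$\bbk[Y]^S$ with $\cR(L,V_2)$. So we must extend a given $\Psi\in\bbk[Y]^S$ to an element of $\cR(G,V)$.

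Dilations of $V_1^*$ commute with $G$ and preserve stabilisers, so they permute the $S$-orbits. In
particular, the group $\mu_m$ of $m$-th roots of unity acts on $\bbk[Y]^S$, and we may assume that
$\Psi(x,\epsilon\xi,\zeta)=\epsilon^k\Psi(x,\xi,\zeta)$ for $\epsilon\in\mu_m$. Then
$(x,t\xi,\zeta)\mapsto t^k\Psi(x,\xi,\zeta)$ is a regular $S$-invariant function on
$\{F\ne0\}\simeq(\bbk^\times\times Y)/\mu_m$. Its product with a large power of $F$ is the required
extension.

Finally, the tri-grading shows that $F$ belongs to a minimal system of homogeneous generators of
$\cR(G,V)$. This gives the last assertion.
\end{proof}

The following statement refines \cite[Theorem~2.3]{PY} in our setting. What matters is that it gives
information on $\g_\eta$ whether or not $\cR$ is polynomial.

\begin{thm}\label{thm:null}
Let $\cA=\bbk[F]$ with $F$ homogeneous and non-constant, and let $H$ be connected and semisimple. Suppose
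that $\{F=1\}$ is a single orbit and that $\{F=0\}$ contains a dense orbit $G{\cdot}\eta$. Then
\begin{itemize}
\item[\sf (i)] the map $\Phi\mapsto\Phi_\eta$ identifies $\cR/F\cR$ with a graded subalgebra of
$\gS(\g_\eta)^{\g_\eta}$ that has the same Poincar\'e series as $\gS(\h)^H$;
\item[\sf (ii)] $\cR$ is polynomial if and only if $\cR/F\cR$ is. In that case, $\cR$ is freely generated by
$F$ and bi-homogeneous lifts of basic generators of $\cR/F\cR$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} The polynomial $F$ is irreducible, since its factors lie in $\cA$. If $\Phi_\eta=0$, then $\Phi$
vanishes on $\g\times\{F=0\}$, so $\Phi\in F\cR$. Each $\cR_d$ is a torsion-free $\mathbb N$-graded
$\bbk[F]$-module, hence a free one. By Lemma~\ref{lm:level} with $V_2=0$,
\[
\dim\cR_d/F\cR_d=\dim\cR_d/(F-1)\cR_d=\dim\gS^d(\h)^H .
\]
{\sf (ii)} If $\cR$ is polynomial, then $F$ is a basic invariant, so $\cR/F\cR$ is polynomial. Conversely,
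$F$ and the lifts generate $\cR$, by induction on $\deg_V$. A relation among them, divided by the largest
possible power of $F$, would give a non-trivial relation in $\cR/F\cR$.
\end{proof}

\section{The classification}
\label{sect:class}

\noindent
Following \cite{PY}, we call $(G,V)$ {\it good} if $\cR(G,V)$ is a polynomial ring, and {\it bad} otherwise.
In view of Remark~\ref{rem:basic}{\sf (iii)}, the modules being classified are nonzero and have no trivial
summands.

\begin{ex}\label{ex:adj}
The pair $(G,\g)$ is good by a theorem of Takiff~\cite{T}. This also follows from Lemma~\ref{lm:free}. Let
$f_1,\dots,f_l$ be basic invariants in $\bbk[\g]^G$, and put $\Phi_i(x,\xi)=(df_i)_\xi(x)$. By
Kostant~\cite{K}, the regular elements form a big open subset of $\g$, and for regular $\xi$ the
$(df_i)_\xi$ form a basis of $\g_\xi$.
\end{ex}

If $(G,V)$ is good, then $\cA$ is polynomial by Remark~\ref{rem:basic}{\sf (i)}. For exceptional $G$ and
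$V\ne\g$, the ring $\cA$ is polynomial exactly when $V$ or $V^*$ appears in Table~\ref{table}, see
\cite{Sch,AG}. The items are numbered as in \cite{PY}, and the column $H$ is obtained by iterating
\eqref{eq:list}. It remains to justify the verdicts.

\begin{table}[ht]
\caption{The non-adjoint modules of exceptional groups with polynomial $\cA$}\label{table}
\begin{center}
\begin{tabular}{c|cccccl}
No. & $G$ & $V$ & $\dim V^*\md G$ & $H$ & Verdict & Ref.\\ \hline\hline
{\sf 1a} & $\GR{G}{2}$ & $\varpi_1$ & 1 & $SL_3$ & good & Theorem~\ref{thm:A2}\\
{\sf 1b} & & $2\varpi_1$ & 3 & $SL_2$ & good & Example~\ref{ex:small}\\
{\sf 1c} & & $3\varpi_1$ & 7 & $\{1\}$ & good & Example~\ref{ex:small}\\ \hline
{\sf 2a} & $\GR{F}{4}$ & $\varpi_1$ & 2 & $\GR{D}{4}$ & bad & Theorem~\ref{thm:bad}\\
{\sf 2b} & & $2\varpi_1$ & 8 & $SL_3$ & good & Theorem~\ref{thm:A2}\\ \hline
{\sf 3a} & $\GR{E}{6}$ & $\varpi_1$ & 1 & $\GR{F}{4}$ & good & Theorem~\ref{thm:E6}\\
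{\sf 3b} & & $\varpi_1+\varpi_5$ & 4 & $\GR{D}{4}$ & bad & Theorem~\ref{thm:bad}\\
{\sf 3c} & & $2\varpi_1$ & 4 & $\GR{D}{4}$ & bad & Theorem~\ref{thm:bad}\\
{\sf 3d} & & $3\varpi_1$ & 11 & $SL_3$ & good & Theorem~\ref{thm:A2}\\
{\sf 3e} & & $2\varpi_1+\varpi_5$ & 11 & $SL_3$ & good & Theorem~\ref{thm:A2}\\ \hline
{\sf 4a} & $\GR{E}{7}$ & $\varpi_1$ & 1 & $\GR{E}{6}$ & bad & Theorem~\ref{thm:bad}\\
{\sf 4b} & & $2\varpi_1$ & 7 & $\GR{D}{4}$ & bad & Theorem~\ref{thm:bad}\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{ex}\label{ex:small}
Item {\sf 1c} is good by Lemma~\ref{lm:free} with $l=0$. Item {\sf 1b} is good by
Proposition~\ref{prop:A2}{\sf (i)}.
\end{ex}

\begin{thm}\label{thm:A2}
Items {\sf 1a}, {\sf 2b}, {\sf 3d}, and {\sf 3e} are good.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:A2}{\sf (ii)}, it suffices to check $(\mathsf Z)$; duality does not affect it.
In $(\GR{G}{2}:\varpi_1)$, a nonzero vector either has stabiliser $\mathfrak{sl}_3$ or is conjugate to a
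highest weight vector $v$. The algebra $\g_v$ contains all positive root vectors, so its centre lies in
$\bbk e_\theta$, where $\theta$ is the highest root. It also contains $e_{-\beta}$ for the long simple root
$\beta$, and $[e_{-\beta},e_\theta]\ne0$. Thus $(\mathsf Z)$ holds in this case.

Now apply Lemma~\ref{lm:Z} and \eqref{eq:list} successively to
\[
(\GR{B}{3}:2\varpi_3),\quad(\GR{D}{4}:\varpi_1+\varpi_3+\varpi_4),\quad(\GR{F}{4}:2\varpi_1),\quad
(\GR{E}{6}:2\varpi_1+\varpi_i),\ \ i=1,5,
\]
with the first two simple summands as $U_1$ and $U_2$. Each time, both modules in the hypothesis of the
lemma are the one just treated, up to trivial summands. For $\GR{D}{4}$, this uses triality.
\end{proof}

Next we bound the degrees of invariants for $G=\GR{G}{2}$ or $\GR{F}{4}$ and $V=\varpi_1\simeq V^*$. Fix a
Cartan subalgebra $\te$, with Weyl group $W$. The nonzero weights of $V^*$ are the short roots, each of
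multiplicity one. Let $\ah\subset V^*$ be the zero weight space. For a short root $\alpha$, let
$K_\alpha\subset G$ be the connected subgroup attached to the $\mathfrak{sl}_2$-triple
$\{e_\alpha,h_\alpha,e_{-\alpha}\}$. It fixes pointwise the hyperplane
$\ah_\alpha=\{a\in\ah\mid e_\alpha{\cdot}a=0\}$. Let $\lambda_\alpha\in\ah^*$ be an equation of
$\ah_\alpha$.

If $a\in\ah$ lies on none of these hyperplanes, then $\g{\cdot}a+\ah=V^*$, so $G{\cdot}\ah$ is dense in
$V^*$. For such $a$, the stabiliser $\g_a=\h$ is spanned by $\te$ and the long root vectors. It is the simple
algebra $\mathfrak{sl}_3$ or $\mathfrak{so}_8$. For $\Phi\in\cR$, continuity gives $\Phi_a\in\gS(\h)^\h$ for
all $a\in\ah$. Hence $\Phi$ is determined by its restriction $\phi$ to $\te\times\ah$. This restriction is
$W$-invariant, and each $\phi(\,\cdot\,,a)$ is invariant under the Weyl group $W_\h$ of $\h$.

\begin{lm}\label{lm:short}
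Let $\Phi\in\cR_d$ with $d>0$, and let $\alpha$ be a short root. Then
{\sf (i)} $\lambda_\alpha^d$ divides $\phi(h_\alpha,\,\cdot\,)$, and {\sf (ii)} $\lambda_\alpha$ divides $\phi$.
\end{lm}
\begin{proof}
The element $y=e_\alpha+e_{-\alpha}$ lies in $\h^\perp$ and is $K_\alpha$-conjugate to $h_\alpha$.

{\sf (i)} The points of $\es^*$ at which $\Phi$ vanishes to order at least $d$ form a closed $S$-stable set
$C$. It contains $\{0\}\times V^*$, because $\deg_\g\Phi=d$. For generic $a\in\ah$, the point $(y,a)$ lies
in the $V$-orbit of $(0,a)$. Hence $C\supset\{y\}\times\ah$. Applying $K_\alpha$, we get
$C\supset\{h_\alpha\}\times\ah_\alpha$, which implies the claim.

{\sf (ii)} Let $a\in\ah_\alpha$. The subspace $\{z\in\g\mid\partial_z\Phi_a=0\}$ contains $\h^\perp$ and is
stable under $K_\alpha$ and $\h$. So it contains $h_\alpha$, and then all of $\h$, since $\h$ is simple.
Thus $\Phi_a$ is constant, and hence zero.
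\end{proof}

Divisibility conditions of a similar kind occur in the generalised Chevalley restriction theorem
of~\cite{KNV}.

\begin{lm}\label{lm:deg}
Let $\Phi\in\cR(G,\varpi_1)$ be nonzero, of bi-degree $(d,n)$.
\begin{itemize}
\item[\sf (i)] If $G=\GR{G}{2}$ and $d\in\{2,3\}$, then $n\ge d$.
\item[\sf (ii)] If $G=\GR{F}{4}$ and $0<d\le6$, then $n\ge6$.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} Here $\phi(x,a)=c(a)\operatorname{tr}(x^d)$ with $c\ne0$, and
$h_\alpha=\operatorname{diag}(2,-1,-1)\in\mathfrak{sl}_3$ for a suitable short root $\alpha$. So
$\phi(h_\alpha,\,\cdot\,)\ne0$, and Lemma~\ref{lm:short}{\sf (i)} applies.

{\sf (ii)} The group $W$ acts on the plane $\ah$ through the reflection representation of
$W/W_\h\simeq\mathfrak S_3$, a short root $\alpha$ giving the reflection in $\ah_\alpha$. The three mirrors
$\{\lambda_i=0\}$ correspond to the three $W_\h$-orbits of short roots. In the standard coordinates on
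$\te\subset\mathfrak{so}_8$, these orbits are represented by the coroots
\[
h_1=(2,0,0,0),\qquad h_2=(1,1,1,1),\qquad h_3=(1,1,1,-1).
\]
The ring $\bbk[\te]^{W_\h}$ is freely generated by $p=x_1x_2x_3x_4$ and the elementary symmetric functions
$\sigma_1,\sigma_2,\sigma_3$ of the $x_i^2$. In particular, $d$ is even.

If $d\ge4$ and $\phi(h_i,\,\cdot\,)\ne0$ for some $i$, then this polynomial is divisible by
$\lambda_i^{d-1}\lambda_1\lambda_2\lambda_3$, by Lemma~\ref{lm:short}. So $n\ge d+2\ge6$.

Otherwise, either $d=2$ or every $\phi(\,\cdot\,,a)$ vanishes at $h_1,h_2,h_3$. The values of
$(\sigma_1,\sigma_2,\sigma_3,p)$ at these points are $(4,0,0,0)$ and $(4,6,4,\pm1)$. So no nonzero
combination of $\sigma_1^2,\sigma_2,p$ vanishes at all three. Among the combinations of
$\sigma_1^3,\sigma_1\sigma_2,\sigma_1p,\sigma_3$, only the multiples of $\sigma_1\sigma_2-6\sigma_3$ do.
Therefore $\phi=c(a)f(x)$, where $f=\sigma_1$ or $f=\sigma_1\sigma_2-6\sigma_3$. The reflection attached to
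$h_1$ changes the signs of $x_1$ and $\lambda_1$. It preserves $\phi$ and $f$, hence also $c$. Since
$\lambda_1$ divides $c$, so does $\lambda_1^2$. By $W$-invariance, $(\lambda_1\lambda_2\lambda_3)^2$ divides
$\phi$, and again $n\ge6$.
\end{proof}

The opposite bounds come from Theorem~\ref{thm:null} and the following known stabilisers.

\begin{lm}\label{lm:cones}
Let $(G,V)$ be $(\GR{B}{4},\varpi_4)$, $(\GR{E}{6},\varpi_1)$, or $(\GR{E}{7},\varpi_1)$. Then
$\{F=0\}\subset V^*$ contains a dense orbit $G{\cdot}\eta$, and $\g_\eta$ is, respectively,
\[
\g_2\ltimes\varpi_1,\qquad \mathfrak{so}_9\ltimes\varpi_4,\qquad \mathfrak f_4\ltimes\varpi_1 .
\]
In the first two cases, $\Phi\mapsto\Phi_\eta$ takes bi-degree $(d,n)$ to bi-degree $(d-cn,cn)$, where
$c=1/2$ and $c=2/3$, respectively.
\end{lm}
\begin{proof}
The case of $\GR{E}{7}$ is part of the orbit classification of Haris~\cite{H}. In the other two cases, take
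the grading $\g=\g(-1)\oplus\g(0)\oplus\g(1)$ defined by an element $h$ with
$\g(0)=\mathfrak{so}_7\oplus\bbk h$, respectively $\mathfrak{so}_{10}\oplus\bbk h$. For a suitable sign of
$h$, its eigenspaces in $V^*$ have dimensions $8,8$ and eigenvalues $\frac12,-\frac12$, respectively
dimensions $10,16,1$ and eigenvalues $\frac23,-\frac13,-\frac43$.

Let $\eta$ be a non-isotropic vector of the top eigenspace, regarded as an orthogonal module over
$\mathfrak{so}_7$ or $\mathfrak{so}_{10}$. Then $h{\cdot}\eta=c\eta$, so $F(\eta)=0$. The algebra $\g_\eta$ is
graded and contains $\g(1)$. Its degree zero part is $\g_2$, respectively $\mathfrak{so}_9$, and $\g(\pm1)$
are simple modules over that part, of dimension $7$, respectively $16$. Since $\g(1)$ and $\g(-1)$ generate
$\g$, it follows that $\g_\eta\cap\g(-1)=0$. So $\g_\eta$ is as stated, and $G{\cdot}\eta$ has dimension
$15$, respectively $26$. It is therefore dense in the irreducible hypersurface $\{F=0\}$.

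Differentiating $g{\cdot}\Phi_\eta=\Phi_{g\eta}$ gives $h{\cdot}\Phi_\eta=cn\,\Phi_\eta$. This says that
$\Phi_\eta$ has degree $cn$ in $\g(1)$.
\end{proof}

\begin{thm}\label{thm:E6}
Item {\sf 3a} is good.
\end{thm}
\begin{proof}
By the proof of Theorem~\ref{thm:A2}, the ring $\cR(\GR{G}{2},\varpi_1)$ has basic invariants of bi-degrees
$(0,2)$, $(2,n_2)$, $(3,n_3)$. Lemma~\ref{lm:deg}{\sf (i)} gives $n_2\ge2$ and $n_3\ge3$. By
Theorem~\ref{thm:null} and Lemma~\ref{lm:cones}, this ring contains $\cR(\GR{B}{4},\varpi_4)/(F)$ as a
subalgebra with Poincar\'e series $P(2,4,6)$. By \eqref{eq:prod},
\[
2(2+n_2)(3+n_3)\le2\cdot4\cdot6 .
\]
Hence $n_2=2$ and $n_3=3$. The two series then coincide, so the subalgebra is the whole ring. By
Theorem~\ref{thm:null}{\sf (ii)} and Lemma~\ref{lm:cones}, the ring $\cR(\GR{B}{4},\varpi_4)$ is polynomial,
with basic invariants of bi-degrees
\[
(0,2),\quad(2,4),\quad(4,4),\quad(6,6).
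\]
Its Poincar\'e series for the total degree is thus $P(2,6,8,12)$.

In the same way, $\cR(\GR{E}{6},\varpi_1)/(F)$ is a subalgebra of $\cR(\GR{B}{4},\varpi_4)$. Its Poincar\'e
series is that of $\gS(\mathfrak f_4)^{\GR{F}{4}}$, which is again $P(2,6,8,12)$. So it is the whole ring,
and Theorem~\ref{thm:null}{\sf (ii)} completes the proof.
\end{proof}

For item {\sf 2a} we show, as is done in \cite[Section~6.1]{Y17}, that the degrees of free generators would
be too large. Here their product is used in place of their sum.

\begin{thm}\label{thm:bad}
Items {\sf 2a}, {\sf 4a}, {\sf 3b}, {\sf 3c}, and {\sf 4b} are bad.
\end{thm}
\begin{proof}
Let $\cR$ and $\cA$ refer to $(\GR{F}{4},\varpi_1)$. By Theorem~\ref{thm:null} and Lemma~\ref{lm:cones},
$\mathcal B=\cR(\GR{E}{7},\varpi_1)/(F)$ is a subalgebra of $\cR$ with Poincar\'e series
$P(2,5,6,8,9,12)$.

\textbullet\quad Suppose that {\sf 2a} is good. By \eqref{eq:ind}, $\cR$ has six bi-homogeneous basic
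invariants. Two of them generate $\cA$ and have degrees $2,3$. By Lemma~\ref{lm:onto}, the other four
restrict to generators of $\gS(\mathfrak{so}_8)^{\GR{D}{4}}$, so their $\g$-degrees are $2,4,4,6$. By
Lemma~\ref{lm:deg}{\sf (ii)}, their total degrees are at least $8,10,10,12$. This contradicts
\eqref{eq:prod}, because
\[
2\cdot3\cdot8\cdot10\cdot10\cdot12=57600>51840=2\cdot5\cdot6\cdot8\cdot9\cdot12 .
\]

\textbullet\quad Suppose that {\sf 4a} is good. Then $\mathcal B$ is polynomial, so $\cR$ contains
algebraically independent homogeneous elements of total degrees $2,5,6$. By Lemma~\ref{lm:deg}{\sf (ii)},
all three lie in $\cA$. This is impossible, since $\trdeg\cA=2$.

\textbullet\quad The remaining items follow by the reductions used in \cite{PY}. By Lemma~\ref{lm:level} and
\eqref{eq:list}, if {\sf 3b} or {\sf 3c} were good, then {\sf 2a} would be good. Likewise, if {\sf 4b} were
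good, then {\sf 3b} would be good.
\end{proof}

Together with Example~\ref{ex:adj} and formula \eqref{eq:ind}, this proves the theorem of Panyushev and
Yakimova.

\begin{thm}\label{thm:main}
Let $G$ be a simple algebraic group of exceptional type, let $V\ne0$ be a finite-dimensional rational
$G$-module without trivial summands, and put $\es=\g\ltimes V$. The ring $\bbk[\es^*]^S$ is polynomial
precisely when $V=\g$, or when $V$ or $V^*$ is one of the seven modules
\begin{gather*}
(\GR{G}{2},\varpi_1),\quad(\GR{G}{2},2\varpi_1),\quad(\GR{G}{2},3\varpi_1),\quad(\GR{F}{4},2\varpi_1),\\
(\GR{E}{6},\varpi_1),\quad(\GR{E}{6},3\varpi_1),\quad(\GR{E}{6},2\varpi_1+\varpi_5).
\end{gather*}
For every $V$, one has $\trdeg\bbk[\es^*]^S=\ind\es=\dim V^*\md G+\rk H$.
\end{thm}

\noindent
The argument also determines the bi-degrees of the basic invariants in item {\sf 3a}. Applying
Lemma~\ref{lm:cones} with $c=2/3$ to the bi-degrees found for $(\GR{B}{4},\varpi_4)$, and adjoining the
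cubic form $F$, we obtain $(0,3)$, $(2,3)$, $(6,6)$, $(8,6)$, and $(12,9)$.

\end{document}
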